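\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\PP}{\mathbb P}\newcommand{\EE}{\mathbb E}
\newcommand{\D}{\mathbb D}\newcommand{\HH}{\mathbb H}
\newcommand{\pa}{\partial}\newcommand{\sem}{\setminus}
\newcommand{\lin}{\overline}\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Mod}{mod}\DeclareMathOperator{\dist}{dist}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Gaussian tail for the number of CLE crossings: the annulus case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for $\kappa\in(8/3,6]$, the loops of a nested CLE$_\kappa$ cross a fixed annulus of modulus $m$ at least $n$ times with probability $\exp(-(\frac m{2\kappa}+o(1))n^2)$ as $n\to\infty$. This is the rate predicted by the Coulomb gas picture. It sharpens the super-exponential bound of Bai and Wan for simple CLE. For the proof, we grow all crossing strands along time curves in a multi-dimensional time region, and estimate two multi-time processes uniformly in the number of strands.
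\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Main results}
In \cite{Z1,Z2}, Zhan introduced a two-curve technique to find the probability that both curves of a $2$-SLE$_\kappa$ approach a point. There the number of curves is fixed and the target shrinks. We apply the technique in the opposite regime, where the target is fixed and the number of curves tends to infinity.

The conformal loop ensemble CLE$_\kappa$, $\kappa\in(8/3,8)$, is a conformally invariant random family of non-crossing loops in a simply connected domain \cite{She,ShW}. We use its nested version. An \emph{annulus} $A$ is the region between two disjoint Jordan curves, one surrounding the other. We write $\Mod(A)=m$ if $A$ is conformally equivalent to $\{e^{-m}<|z|<1\}$. A \emph{crossing} of $A$ by a loop is an open parameter interval that is mapped into $A$ and whose endpoints are mapped to different components of $\pa A$. Let $N(A)$ be the total number of crossings by all loops.

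The Coulomb gas picture treats the loops as level lines of a Gaussian field, and so predicts a Gaussian tail for $N(A)$. For percolation ($\kappa=6$), Aizenman \cite{Aiz} proved that the logarithm of the probability of $n$ spanning clusters has order $-n^2$, and Cardy \cite{Car} predicted an exact formula in the annulus. For $\kappa\in(8/3,4]$, Bai and Wan \cite{BW} proved that crossing numbers of non-nested CLE$_\kappa$ have super-exponential tails. This was the missing input in the work of Basok and Chelkak \cite{BC} on double dimers. Ambrosio, Miller and Yuan \cite{AMY} control the number of crossings across many scales. For multiple SLE with a fixed number $n$ of strands, the decay rate as $m\to\infty$ is $\frac{4n^2-(\kappa-4)^2}{8\kappa}$; see \cite{Z1} for $n=4$ and \cite{FWY} for $\kappa\le4$. Those results do not control the dependence of the constants on $n$. To our knowledge, no bound of the form $e^{-cn^2}$ was known for CLE$_\kappa$ with general $\kappa$. We obtain the exact rate.

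\begin{Theorem}\label{main}
Let $\kappa\in(8/3,6]$. Consider a nested CLE$_\kappa$ in a simply connected domain $D\subsetneq\mathbb C$, and let $A$ be an annulus with $\lin A\subset D$. Then
$$\lim_{n\to\infty}\frac1{n^2}\log\PP[N(A)\ge n]=-\frac{\Mod(A)}{2\kappa}.$$
In particular, $\log\EE[e^{\lambda N(A)}]\sim\frac{\kappa\lambda^2}{2\Mod(A)}$ as $\lambda\to\infty$.
\end{Theorem}

The rate does not depend on $D$. The range of $\kappa$ contains the values $3$, $4$ and $16/3$, associated with the Ising model, the Gaussian free field and the FK-Ising model. At $\kappa=6$ the rate agrees with Cardy's prediction. We do not treat $\kappa\in(6,8)$; see Remark \ref{last}.

\subsection{Strategy}
After exploring the CLE outside $A$, we are left with a mixture of multiple SLE$_\kappa$ laws. We must estimate the probability that $n$ of its strands reach the inner boundary of $A$.

From \cite{Z1,Z2} we take the following scheme. Each strand has its own time. The ratio of two partition functions is a martingale in all the times at once. We may therefore run it along any adapted time curve, and we use harmonic measure to choose that curve. The scheme rests on Dub\'edat's commutation relations \cite{Dub}. Versions with a fixed number of strands and equal speeds appear in \cite{HL,FWY,HWY}.

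Those papers compare Euclidean distance with conformal radius by Koebe's theorem. For us this would cost a factor $e^{Cn^2}$, the same order as the answer. We make two changes.
\begin{enumerate}
\item[(F1)] The single target point is replaced by $n$ sinks, one for each strand. We take a union bound over their positions, so that each sink may be assumed to lie next to the final tip of its strand. The martingale then starts from the exponential of minus an electrostatic energy, and ends at $e^{o(n^2)}$.
\item[(F2)] The last claim requires the tips to be separated. To get separation, we use a time curve that always advances a strand bordering a boundary arc of very small harmonic measure. An explicit supermartingale along this curve plays the role that the transition density has in \cite{Z2}.
\end{enumerate}
The martingale in (F1) belongs to the family of Schramm and Wilson \cite{SW}. Looking for a good layer among many is an idea from Kesten's separation of arms \cite{Kes}. The smearing of point charges that we use is standard for log-gases.

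\subsection{Outline}
Section \ref{prel} collects the results that we quote. Section \ref{mix} compares mixtures of multiple SLE$_\kappa$ laws. Section \ref{time} constructs the two processes in (F1) and (F2). Section \ref{many} uses them to estimate crossing probabilities for many curves. Theorem \ref{main} is proved in Section \ref{cle}.

\section{Preliminaries}\label{prel}
Fix $\kappa\in(8/3,6]$, and let $b=\frac{6-\kappa}{2\kappa}\ge0$. Let $\D$ be the unit disc and $\HH$ the upper half-plane. Constants $c,C\in(0,\infty)$ may depend on $\kappa$ and on fixed domains, but not on the number or position of marked points.

Let $G_\Omega$ be the Green's function of $\Omega$, with $G_\D(0,z)=-\log|z|$. Let $H_\Omega$ be the boundary Poisson kernel, with $H_\D(\xi,\xi')=|\xi-\xi'|^{-2}$. Both increase with $\Omega$. If $O'\Subset O$ are Jordan domains, then $\Mod(O\sem\lin{O'})$ is the minimum of $\iint G_O\,d\sigma d\sigma$ over probability measures $\sigma$ on $\lin{O'}$.

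\subsection{Multiple SLE$_\kappa$}
Let $n$ be even, and let $\xi_j=e^{i\theta_j}$, $j\in\mathbb Z/n\mathbb Z$, be distinct points in counterclockwise order. Define the \emph{gaps} and their total logarithm by
$$g_j=\frac{\theta_{j+1}-\theta_j}{2\pi},\qquad S=\sum_j\log\frac1{g_j}\ge n\log n .$$
A link pattern $\alpha$ is a non-crossing pairing of the points; there are at most $2^n$ of them. Let $\PP_\alpha$ be the global multiple SLE$_\kappa$ law in $\D$ with pattern $\alpha$. Let $Z_\alpha$ be its pure partition function, and set $\mu_\alpha=Z_\alpha\PP_\alpha$.

For a simply connected $\Omega'\subset\D$ that agrees with $\D$ near the marked points, $\mu^{\Omega'}_\alpha$ is defined by conformal covariance, with weight $b$ at each marked point. If $\Omega'$ has several components, we take the product over them. The measure is zero if the two ends of some link do not lie on a common component. We write $Z^{\Omega'}_\alpha$ for its mass.

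The \emph{strand} $\eta_j$ is the curve with endpoint $\xi_j$, oriented away from $\xi_j$. The following facts are from \cite{PW,BPW} for $\kappa\le4$ and \cite{Wu,Z3,FLPW} for $\kappa>4$. We write (ii) in radial coordinates, as in \cite{SW}.

\begin{Proposition}\label{msle}
\begin{enumerate}
\item[(i)] For any link $\{j,k\}\in\alpha$, with $\eta$ the corresponding curve and $\eta'$ the other curves,
$$\mu_\alpha(d\eta,d\eta')=H_\D(\xi_j,\xi_k)^b\,\PP_{\rm SLE}(d\eta)\,\mu^{\D\sem\eta}_{\alpha\sem\{\{j,k\}\}}(d\eta').$$
\item[(ii)] Grow $\eta_j$ by the radial Loewner equation, until it hits another marked point or separates one from $0$. Then
$$d\theta_j=\sqrt\kappa\,dB+\kappa\,\pa_j\log Z_\alpha\,dt,\qquad d\theta_k=\cot\tfrac{\theta_k-\theta_j}2\,dt\quad(k\ne j).$$
At any earlier stopping time, the remaining curves have law $\PP_\alpha$ in the slit domain. The function $Z_\alpha$ is smooth and positive, and $L_jZ_\alpha=0$, where
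$$L_j=\frac\kappa2\pa_j^2+\sum_{k\ne j}\Big(\cot\tfrac{\theta_k-\theta_j}2\,\pa_k-\frac b2\csc^2\tfrac{\theta_k-\theta_j}2\Big)-\frac{b(\kappa-2)}4 .$$
\item[(iii)] For $n=4$,
$$\frac{Z_{\{\{2,3\},\{4,1\}\}}}{Z_{\{\{1,2\},\{3,4\}\}}}\asymp\Big(\frac{|\xi_1-\xi_2||\xi_3-\xi_4|}{|\xi_2-\xi_3||\xi_4-\xi_1|}\Big)^{\frac8\kappa-1}.$$
\end{enumerate}
\end{Proposition}

Part (iii) follows from the hypergeometric formula for $Z_\alpha$, since ${}_2F_1(\frac4\kappa,1-\frac4\kappa;\frac8\kappa;\cdot)$ is continuous and positive on $[0,1]$ (\cite[Section 2.4]{Z2}).

Suppose a set $I$ of marked points is a union of links of $\alpha$. Iterating (i), the curves $\eta_I$ with endpoints in $I$ have marginal measure
\begin{equation}\label{marg}
Z^{\D\sem\eta_I}_{\alpha|I^c}\,\mu_{\alpha|I}(d\eta_I).
\end{equation}
Since $b\ge0$, iterating (i) also gives
\begin{equation}\label{poisson}
Z_\alpha^{\Omega'}\le\prod_{\{j,k\}\in\alpha}|\xi_j-\xi_k|^{-2b},\qquad \Omega'\subset\D .
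\end{equation}

\subsection{Partial explorations of CLE$_\kappa$}
Let $U\subset V\subset D$ be simply connected domains with $\dist(U,D\sem V)>0$. The \emph{$(U,V)$-exploration} reveals the maximal segments of loops that avoid $U$ and meet $D\sem V$. Let $\Omega$ be the component containing $U$ of $V$ minus the closure of these segments. The endpoints of the segments are called marked points. The unexplored arcs that join marked points are called chords.

We quote three results. The first and third are due to Ambrosio, Miller and Yuan \cite{AMY}; see also \cite{MY}. The second combines the resampling property in \cite{AMY} with the formula of Miller and Werner \cite{MW}.

\begin{Proposition}\label{explore}
Almost surely $\Omega$ is simply connected, and the marked points are distinct, finite in number, and lie on $\pa U\cap\pa\Omega$. Given the exploration, the remainder is a multichordal CLE$_\kappa$ in $\Omega$. In particular, given also their link pattern, the chords form a global multiple SLE$_\kappa$. If there are no marked points, the remainder is a nested CLE$_\kappa$ in $\Omega$.
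\end{Proposition}

\begin{Proposition}\label{hook}
In a multichordal CLE$_\kappa$, condition on all chords but two. Suppose the four remaining marked points lie on the boundary of one complementary component. Then the odds of the two possible pairings equal $(-2\cos\frac{4\pi}\kappa)^{\pm1}$ times the ratio of their pure partition functions in that component. The sign is determined by the exterior connections.
\end{Proposition}

\begin{Proposition}\label{apriori}
For each compact $L\subset D$ and $q>0$, there are $M,C<\infty$ such that for $z\in L$ and small $r$,
$$\PP\big[N(\{w:r^2<|w-z|<r\})>M\big]\le Cr^q .$$
\end{Proposition}

\section{Mixtures of Multiple SLE$_\kappa$ Laws}\label{mix}
Let
$$Z=\sum_\alpha Z_\alpha,\qquad \PP_\xi=\frac1Z\sum_\alpha\mu_\alpha .$$
We call $\PP_\xi$ the \emph{free mixture}. By linearity and Bayes' rule, Proposition \ref{msle} (ii) holds with $(\PP_\xi,Z)$ in place of $(\PP_\alpha,Z_\alpha)$.

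Now let $\Omega\ni0$ be simply connected, with $n$ marked prime ends. Let $\varphi:\Omega\to\D$ be conformal with $\varphi(0)=0$ and $\varphi'(0)>0$. We let $\xi_j$ be the images of the marked points, and define $g_j,S,Z$ and the free mixture through $\varphi$. Thus the gaps are harmonic measures seen from $0$.

\subsection{The total partition function}
Let $\hat Z(\xi)$ be the maximum of $\prod|\xi_j-\xi_k|^{-2b}$ over all pairings of the points, crossing or not.

\begin{Lemma}\label{Zbound}
We have $c^n\hat Z\le Z\le2^n\hat Z$. Consequently $c^n\le Z\le e^{CS}$.
\end{Lemma}
\begin{proof}
The upper bound follows from (\ref{poisson}). The second statement follows from the first, because $4g_{j-1}g_j\le|\xi_j-\xi_k|\le2$ for $k\ne j$.

We prove the lower bound by induction; the case $n=2$ is trivial. Let $n\ge4$. Relabel so that $\xi_1,\xi_2$ is a closest pair, at distance $\delta$, and let $\xi'$ denote the other points. For any two further points $\xi_k,\xi_l$,
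$$\delta|\xi_k-\xi_l|\le\delta(|\xi_1-\xi_k|+\delta+|\xi_2-\xi_l|)\le3|\xi_1-\xi_k||\xi_2-\xi_l| .$$
Exchanging partners in an optimal pairing therefore gives $\hat Z(\xi)\le3^{2b}\delta^{-2b}\hat Z(\xi')$.

Let $W$ be the $\delta/10$-neighborhood of the short arc from $\xi_1$ to $\xi_2$. With probability at least $c$, an SLE$_\kappa$ between these points stays in $W$. In that case let $\Omega'\supset\D\sem\lin W$ be the component of its complement that carries $\xi'$.

Put $d_k=\dist(\xi_k,W)\ge c\delta$. The ratio $H_{\Omega'}(\xi_k,\xi_l)/H_\D(\xi_k,\xi_l)$ is at least the probability that a Brownian excursion from $\xi_k$ to $\xi_l$ avoids $\lin W$. This probability is at least $c$, and also at least $1-C\delta^2(d_k^{-2}+d_l^{-2})$. The points are $\delta$-separated on the circle, so $\sum_k\delta^2d_k^{-2}\le C$. Hence the product of these ratios over any pairing of $\xi'$ is at least $c$.

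Suppose the lower bound holds for $n-2$ points with constant $c_0$. Summing Proposition \ref{msle} (i) over the patterns containing $\{1,2\}$, we get
$$Z(\xi)\ge c\,\delta^{-2b}c_0^{n-2}\hat Z(\xi')\ge c'c_0^{n-2}\hat Z(\xi),$$
where $c'$ does not depend on $c_0$. Taking $c_0^2\le c'$ closes the induction.
\end{proof}

\subsection{Two comparisons}
\begin{Lemma}\label{dom}
Let $I$ be a set of marked points of even size, and let $E$ be an event for curves joining the points of $I$. Then
$$\PP_\xi[I\text{ is a union of links},\ \eta_I\in E]\le C^n\,\PP_{\xi_I}[E].$$
\end{Lemma}
\begin{proof}
By (\ref{marg}) and (\ref{poisson}), the left side is at most
$$2^n\hat Z(\xi_{I^c})\,Z(\xi_I)\,\PP_{\xi_I}[E]/Z(\xi).$$
Now use Lemma \ref{Zbound} and $\hat Z(\xi_I)\hat Z(\xi_{I^c})\le\hat Z(\xi)$.
\end{proof}

\begin{Lemma}\label{weights}
The law of the chords of a multichordal CLE$_\kappa$ with $n$ marked points has a density with values in $[C^{-n},C^n]$ with respect to the free mixture.
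\end{Lemma}
\begin{proof}
Let $p_\alpha$ be the probability of the pattern $\alpha$, and put $c_\alpha=p_\alpha/Z_\alpha$. The law of the chords is $\sum c_\alpha\mu_\alpha$. It suffices to show that $c_\alpha\le C^nc_{\alpha'}$ for all $\alpha,\alpha'$.

Suppose first that $\alpha$ and $\alpha'$ differ only in the pairing of four points. Condition on the other chords, on the event that these four points lie on a common component. This event has positive measure under the multiple SLE$_\kappa$ law of the other links. By (\ref{marg}), the conditional odds of $\alpha$ against $\alpha'$ equal $c_\alpha/c_{\alpha'}$ times the ratio of the four-point partition functions. Proposition \ref{hook} gives $c_\alpha=(-2\cos\frac{4\pi}\kappa)^{\pm1}c_{\alpha'}$.

Any pattern can be turned into $\{\{1,2\},\{3,4\},\dots\}$ by at most $n/2$ such changes, by creating these links one at a time. The claim follows.
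\end{proof}

\section{Growing the Strands along a Time Curve}\label{time}
In this section the curves follow the free mixture in $\Omega$, and $n\ge4$.

\subsection{Time curves}
Give each strand its own time, so that the time region is $n$-dimensional. We use \emph{time curves} that are staircases in this region. In each step we choose a strand, using what has been revealed so far, and grow it up to a stopping time.

Let $\Omega_t$ be the component of $0$ in the complement of the revealed parts. Its marked points are the current tips. Let $\varphi_t,g_j(t),S_t,Z_t$ be the corresponding quantities, where $t=\log(\varphi_t'(0)/\varphi_0'(0))$.

A \emph{collision} occurs when the growing strand hits another tip or separates it from $0$. This is the time at which the smallest gap tends to $0$, and all time curves stop there. By the Markov property, a process that is a local (super)martingale for the growth of each single strand is one along every time curve.

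\begin{Lemma}\label{collide}
Let $K\subset\Omega$ be a closed Jordan domain with $0$ in its interior. If a collision occurs before any strand meets $K$, then a.s.\ some curve does not meet $K$.
\end{Lemma}
\begin{proof}
Consider a tip that is hit or separated from $0$. Almost surely a strand hits a given tip only by completing its own curve, and then that curve misses $K$. Otherwise the unrevealed part of the curve ending at this tip stays in the closure of a component other than that of $0$. So this curve again misses $K$.
\end{proof}

\subsection{A martingale with $n$ sinks}
Let $z=(z_1,\dots,z_n)$ be distinct points of $\Omega\sem\{0\}$, called \emph{sinks}, and put $w_a=\varphi(z_a)$. Define
\begin{align}
\Phi={}&\prod_{j<k}|\xi_j-\xi_k|^{\frac2\kappa}\prod_{j,a}|\xi_j-w_a|^{-\frac2\kappa}\prod_{a<a'}\big(|w_a-w_{a'}||1-w_a\lin{w_{a'}}|\big)^{\frac1\kappa}\nonumber\\
&\times\varphi'(0)^{-\frac{(\kappa-4)^2}{8\kappa}}\prod_a(1-|w_a|^2)^{\frac1{2\kappa}}|w_a|^{\frac{4-\kappa}{2\kappa}}|\varphi'(z_a)|^{\frac{\kappa-3}{2\kappa}}.\label{Phi}
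\end{align}
Let $\Phi_t$ be this quantity for $\Omega_t$, and put $M^z_t=\Phi_t/Z_t$.

\begin{Lemma}\label{mart}
Along any time curve, $M^z$ is a positive local martingale up to the first collision or the first time that a sink leaves $\Omega_t$.
\end{Lemma}
\begin{proof}
Grow $\eta_j$. Assign the force values $2$ to the other tips, $-2$ to the sinks, and $\kappa-4$ to the point $0$. Their sum is $\kappa-6$. Hence the product in \cite[Theorem 6]{SW} for these values is M\"obius covariant, with weight $b$ at each tip. In the disc it is (\ref{Phi}), multiplied by the $b$-th powers of the derivatives at the other tips.

By that theorem, this product is a local martingale for ordinary SLE$_\kappa$. The same is true with $Z$ in place of $\Phi$, and the resulting process is the local density of the free mixture. The ratio of the two is $M^z$.
\end{proof}

Define
$$\Xi=\prod_{j<k}|\xi_j-\xi_k|\prod_{a<a'}|1-w_a\lin{w_{a'}}|\prod_{j,a}|\xi_j-w_a|^{-1}.$$

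\begin{Lemma}\label{energy}
Fix bounded simply connected domains $O\subset O'$ containing $0$, and a compact set $L\subset O\sem\{0\}$. If $O\subset\Omega\subset O'$ and all sinks lie in $L$, then
$$\log\Phi=-\frac1{2\kappa}\sum_{a\ne a'}G_\Omega(z_a,z_{a'})+\frac2\kappa\log\Xi+O(n),\qquad \log\Xi\le Cn\log n .$$
\end{Lemma}
\begin{proof}
By the Schwarz lemma and Koebe's theorems, $|w_a|$, $1-|w_a|$, $|\varphi'(z_a)|$ and $\varphi'(0)$ are all comparable to $1$. This gives the first formula.

For points $\zeta_i\in\D$ and signs $e_i$,
\begin{equation}\label{pos}
\sum_{i,l}e_ie_l\log|1-\zeta_i\lin{\zeta_l}|=-\sum_{p\ge1}\frac1p\Big|\sum_ie_i\zeta_i^p\Big|^2\le0 .
\end{equation}
Let $\rho=1-1/n$. Apply (\ref{pos}) to the points $\rho\xi_j$ with sign $+$ and $w_a$ with sign $-$. The diagonal terms are $O(n\log n)$ in total. Moreover,
$$|\xi_j-\xi_k|\le\rho^{-1}|1-\rho^2\xi_j\lin{\xi_k}|,\qquad |\xi_j-w_a|=(1+O(1/n))\,|1-\rho\xi_j\lin{w_a}|.$$
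Summing the logarithms gives the bound on $\Xi$.
\end{proof}

\subsection{A time curve that separates the tips}
\begin{Lemma}\label{super}
Let $j(s)$ be the index of the strand that grows at time $s$. Along any time curve,
$$X_t=\frac{e^{-S_t/\kappa}}{Z_t}\exp\Big(\frac1{48\pi^2}\int_0^t\frac{ds}{g_{j(s)}(s)^2}\Big)$$
is a local supermartingale up to the first collision.
\end{Lemma}
\begin{proof}
Let $Y=\prod_kg_k^p$ with $p=1/\kappa$. By Proposition \ref{msle} (ii), the drift of $Y/Z$ during the growth of $\eta_j$ is $(L_jY)/Z$.

Put $u=2\pi g_j$ and $v=2\pi g_{j-1}$. All gaps other than these two decrease under the Loewner flow. On $(0,2\pi)$ we have $\cot\frac u2\le\frac2u$ and $\csc^2\frac u2\ge\frac4{u^2}$. Dropping nonpositive terms, we get
\begin{align*}
\frac{L_jY}Y&\le\frac\kappa2p^2\Big(\frac1u-\frac1v\Big)^2+\Big(2p-\frac{\kappa p}2-2b\Big)\Big(\frac1{u^2}+\frac1{v^2}\Big)\\
&\le\frac{\kappa-7}{2\kappa}\Big(\frac1{u^2}+\frac1{v^2}\Big)\le-\frac1{12u^2}.\qedhere
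\end{align*}
\end{proof}

For $\Omega=\D$, let $E_\delta$ be the event that every curve meets $\{|w|\le1-\delta\}$. We first bound its probability in terms of a single gap.

\begin{Lemma}\label{onegap}
Let $\gamma=\frac14(\frac8\kappa-1)$. If $\delta\ge\frac12n^{-2}$, then $\PP_\xi[E_\delta]\le C^n(\min_jg_j)^\gamma$.
\end{Lemma}
\begin{proof}
Let $g_1$ be the smallest gap, and put $\eps=|\xi_1-\xi_2|^{1/4}\le Cg_1^{1/4}$. We may assume $\eps\le1$.

Suppose that $\xi_1$ or $\xi_2$ is linked to a given point within distance $\eps$. An SLE$_\kappa$ between two such points reaches depth $\delta$ with probability at most $C(\eps/\delta)^{8/\kappa-1}$ (\cite{AK}). We apply Lemma \ref{dom} with $|I|=2$.

Otherwise $\xi_1$ and $\xi_2$ belong to two different links, both longer than $\eps$. For a given choice of the two partners, apply Lemma \ref{dom} with $|I|=4$ and Proposition \ref{msle} (iii). The probability of this choice is at most $C^n(g_1/\eps^2)^{8/\kappa-1}$.

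Summing over the at most $n^2$ choices proves the lemma.
\end{proof}

The next lemma replaces the smallest gap by the product of all gaps.

\begin{Lemma}\label{sep}
For large $n$ and $\delta=n^{-2}$, we have $\PP_\xi[E_\delta]\le e^{-S/\kappa+Cn\log n}+e^{-n^3}$.
\end{Lemma}
\begin{proof}
Use the following time curve. If some $g_j$ is at most $n^{-6}$, choose the first such $j$ and grow $\eta_j$ until $g_j=2n^{-6}$. Then repeat. Stop as soon as one of the following happens:
\begin{enumerate}
\item[(a)] between two steps, all gaps exceed $n^{-6}$;
\item[(b)] $t=n^{-5}$;
\item[(c)] $S_t\ge n^5$.
\end{enumerate}
Before (c) there is no collision, and the angles $\theta_k$ are continuous semimartingales with bounded coefficients. So there are a.s.\ finitely many steps.

By Lemma \ref{Zbound}, $X_0\le C^ne^{-S/\kappa}$. We apply the maximal inequality to $X$.

In case (a), $S_t\le6n\log n$, and so $X_t\ge e^{-Cn\log n}$. This case has probability at most $e^{-S/\kappa+Cn\log n}$.

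In case (b), the integral in $X_t$ is at least $n^7/4$, while $S_t\le n^5$. So $X_t\ge e^{cn^7}$, and this case has probability at most $e^{-n^6}$.

It remains to consider (c). The Loewner equation gives
$$(1-|\varphi_t(w)|)^2\ge\delta^2-4t\ge\delta^2/4,\qquad |w|\le1-\delta,\quad t\le n^{-5}.$$
Thus no strand has met $\{|w|\le1-\delta\}$, and $E_\delta$ implies $E_{\delta/2}$ for the images of the remaining curves. The smallest gap is at most $e^{-n^4}$. By Lemma \ref{onegap}, the conditional probability of $E_\delta$ is at most $C^ne^{-\gamma n^4}$. Adding the three cases finishes the proof.
\end{proof}

\section{Crossing Estimates for Many Curves}\label{many}
\subsection{The upper estimate}
Let $A$ be an annulus of modulus $m$ that surrounds $0$. Fix a conformal map from $\{e^{-m}<|w|<1\}$ onto $A$ that matches the outer boundaries. For $0<s<m$, let $O_s$ be the Jordan domain bounded by the image of $\{|w|=e^{-s}\}$. These domains are analytic and decreasing, and $\Mod(O_s\sem\lin{O_{s'}})=s'-s$ for $s<s'$.

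\begin{Theorem}\label{upper}
Fix $0<s_0<s_1<s_2<s_3<m$. Let $O_{s_1}\subset\Omega\subset O_{s_0}$ be simply connected, with $n$ marked points. Under the free mixture, for large $n$,
$$\PP[\text{every curve meets }\lin{O_{s_3}}]\le\exp\Big(-\frac{s_2-s_1}{2\kappa}n^2+Cn^{3/2}\Big).$$
The constants do not depend on $\Omega$ or on the marked points.
\end{Theorem}
\begin{proof}
Let $E$ denote the event in question. For $1\le i\le n+1$, let $K_i=O_{s_2+i(s_3-s_2)/(n+1)}$.

We use a time curve with $n$ rounds. In round $i$, each strand in turn is grown until it meets $\lin{K_i}$. Let $T_i$ be the end of round $i$. By Lemma \ref{collide}, on $E$ all rounds are completed without collision.

\emph{Step 1: a good round.} Call round $i$ good if it is completed and $S_{T_i}\le n^{3/2}$. Since $K_i\subset\Omega_{T_i}$, the Schwarz lemma gives
$$|\varphi_{T_i}|\le1-c/n\le1-n^{-2}\quad\text{on }\lin{K_{i+1}}.$$
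If round $i$ is completed but is not good, then by Lemma \ref{sep} round $i+1$ is completed with conditional probability at most $e^{-cn^{3/2}}$. Hence
\begin{equation}\label{nogood}
\PP[E,\text{ no round is good}]\le e^{-cn^{5/2}}.
\end{equation}

\emph{Step 2: placing the sinks.} Suppose round $i$ is good. All quantities in this step are taken at time $T_i$. Let $y_j\in\pa K_i$ be the tip of $\eta_j$. Since there was no collision, the revealed strands visit $y_j$ only once. Removing $y_j$ thus leaves their union with $\pa\Omega$ connected, and so $y_j$ is a single prime end of $\Omega_{T_i}$.

Put $\gamma_j=g_{j-1}g_j/n^2$, and choose an integer $m_j$ such that $\ell_j:=2^{-m_j}\in(\gamma_j^2/2,\gamma_j^2]$. Then
\begin{equation}\label{budget}
\sum_jm_j\le C(S+n\log n)\le Cn^{3/2}.
\end{equation}
Move from $y_j$ a distance $\ell_j$ along the inner normal of $K_i$, and let $z_j$ be a nearest point of $\frac{\ell_j}{10}\mathbb Z^2$. The segment $[z_j,y_j)$ lies in $K_i$. Beurling's estimate gives $|w_j-\xi_j|\le C\ell_j^{1/2}\le C\gamma_j$.

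For $j\ne k$ we have $|\xi_j-\xi_k|\ge4n^2\max\{\gamma_j,\gamma_k\}$. Therefore each of
$$|\xi_j-w_k|,\qquad|w_j-w_k|,\qquad|1-w_j\lin{w_k}|$$
equals $(1+O(n^{-2}))|\xi_j-\xi_k|$. In (\ref{Phi}), the exponents attached to the pair $\{j,k\}$ add up to $\frac2\kappa-\frac4\kappa+\frac2\kappa=0$. So the product of all factors with two different indices is comparable to $1$.

For the remaining factors, the Schwarz lemma and Koebe's theorem give
$$1-|w_j|\ge c\ell_j,\qquad c\le|\varphi'(z_j)|\le C/\ell_j,\qquad\varphi'(0)\asymp1 .$$
Also $|w_j|\ge\frac12$ and $|\xi_j-w_j|\le2$. By (\ref{budget}) and Lemma \ref{Zbound},
\begin{equation}\label{final}
M^z_{T_i}\ge e^{-Cn^{3/2}}.
\end{equation}

\emph{Step 3: the union bound.} Let $\mathcal Z$ be the set of tuples of distinct points $z_j\in\lin{K_1}\sem O_{s_3}$ such that $z_j\in\frac{2^{-m_j}}{10}\mathbb Z^2$ for some nonnegative integers $m_j$ satisfying (\ref{budget}). This set is deterministic, it contains the tuple of Step 2, and $|\mathcal Z|\le e^{Cn^{3/2}}$.

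Fix $z\in\mathcal Z$. Spread a unit mass uniformly on the circle of radius $n^{-2}$ around each $z_a$. These circles lie in $O_{s_2}$. By superharmonicity, spreading does not increase the mutual $G_{O_{s_1}}$-energies. Each circle has self-energy at most $C\log n$. The variational formula for the modulus now gives
$$\sum_{a\ne a'}G_\Omega(z_a,z_{a'})\ge\sum_{a\ne a'}G_{O_{s_1}}(z_a,z_{a'})\ge(s_2-s_1)n^2-Cn\log n .$$
By Lemmas \ref{energy} and \ref{Zbound},
$$M^z_0\le\exp\Big(-\frac{s_2-s_1}{2\kappa}n^2+Cn\log n\Big).$$
By Lemma \ref{mart} and the maximal inequality, $M^z$ ever reaches the level in (\ref{final}) with probability at most $e^{Cn^{3/2}}M^z_0$. Sum over $z\in\mathcal Z$ and add (\ref{nogood}).
\end{proof}

\subsection{The lower estimate}
\begin{Theorem}\label{lower}
Fix a Jordan domain $K\ni0$ and a compact set $L\subset K\sem\{0\}$. Let $\lin K\subset\Omega\subset\D$, and let the sinks lie in $L$. Under the free mixture, grow each strand in turn until it meets $\lin K$. This is completed without collision with probability at least $e^{-Cn\log n}\,\Phi_0/Z_0$.
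\end{Theorem}
\begin{proof}
Along this time curve $K\subset\Omega_t$. So the total time is bounded, and the sinks stay in $\Omega_t$. By Lemmas \ref{energy} and \ref{Zbound}, $M^z_t\le e^{Cn\log n}$. Hence $M^z$ is a bounded martingale.

For fixed $n$, (\ref{Phi}) and Lemma \ref{Zbound} bound $M^z_t$ by a constant times $(\min_jg_j(t))^{2/\kappa}$. So $M^z$ vanishes at a collision. The optional stopping theorem gives the claim.
\end{proof}

\section{Crossing Numbers of CLE$_\kappa$}\label{cle}
We now prove the main theorem. After a translation, $A$ surrounds $0$. Let $m=\Mod(A)$, and let $O_s$ be as in Section \ref{many}.

\subsection{The upper bound}
\begin{Lemma}\label{reduce}
Let $0<s_0<s_1<s_2<m$ and $A'=O_{s_0}\sem\lin{O_{s_1}}$. For large real $x$,
$$\PP[N(A)\ge x]\le\exp\Big(-\frac{s_2-s_1}{2\kappa}x^2+Cx^{3/2}\Big)+\PP[N(A')>x^{3/2}].$$
The constants do not depend on $D$, and do not change when $A$ is translated or dilated.
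\end{Lemma}
\begin{proof}
Fix $s_3\in(s_2,m)$, and perform the $(O_{s_1},O_{s_0})$-exploration. Let $k$ be the number of marked points. Each of them ends its own crossing of $A'$, so $k\le N(A')$.

Orient a crossing of $A$ inward and stop it when it first meets $\lin{O_{s_3}}$. Consider its last visit to $D\sem O_{s_0}$. The explored segment through that point ends at a marked point, and the chord starting there meets $\lin{O_{s_3}}$. Distinct crossings give distinct marked points.

Let $n$ be the largest even integer not exceeding $x$. If $N(A)\ge x$, there is thus a set $I$ of $n$ marked points that is a union of links, all of whose chords meet $\lin{O_{s_3}}$. There are at most $2^k$ choices of $I$. By Proposition \ref{explore}, Lemmas \ref{weights} and \ref{dom}, and Theorem \ref{upper}, the conditional probability of $N(A)\ge x$ is at most
$$C^k\exp\Big(-\frac{s_2-s_1}{2\kappa}n^2+Cn^{3/2}\Big).$$
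Use this bound when $k\le x^{3/2}$.
\end{proof}

Write $N(z,r)=N(\{w:r<|w-z|<2r\})$.

\begin{Lemma}\label{crude}
If $\{|w-z|\le2r\}\subset D$, then $\PP[N(z,r)\ge x]\le Ce^{-cx^2}$ for all $x>0$, with constants depending only on $\kappa$.
\end{Lemma}
\begin{proof}
Apply Lemma \ref{reduce} with $A'=\{1.8r<|w-z|<1.9r\}$. Cover the middle circle of $A'$ by $J$ open discs of radius $r/100$ with centers $z_i$ on it, where $J$ is an absolute constant. Every crossing of $A'$ contains a crossing counted by some $N(z_i,r/100)$. So for $x$ larger than some $x_0(\kappa)$,
$$\PP[N(z,r)\ge x]\le e^{-cx^2}+\sum_{i=1}^J\PP[N(z_i,r/100)\ge x^{4/3}].$$
Iterate this inequality. With $x_j=x^{(4/3)^j}$ and $r_j=100^{-j}r$, we get
\begin{equation}\label{iter}
\PP[N(z,r)\ge x]\le\sum_{j\ge0}J^je^{-cx_j^2}+\limsup_{j\to\infty}J^j\sup_{|z'-z|\le2r}\PP[N(z',r_j)\ge x_j].
\end{equation}

A crossing counted by $N(z',r_j)$ crosses one of $O(1/r_j)$ annuli with radii $(r_j/4)^2$ and $r_j/4$, centered on the circle $\{|w-z'|=3r_j/2\}$. By Proposition \ref{apriori}, for every $q$ there is $M$ such that $N(z',r_j)\le CM/r_j$ except with probability $O(r_j^{q-1})$. Since $x_j$ grows doubly exponentially, taking $q$ large shows that the last term in (\ref{iter}) is zero. The series is at most $Ce^{-cx^2}$.
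\end{proof}

\begin{Theorem}\label{cleupper}
We have $\limsup_{n\to\infty}n^{-2}\log\PP[N(A)\ge n]\le-\frac m{2\kappa}$.
\end{Theorem}
\begin{proof}
Fix $s_0<s_1<s_2$ and $A'$ as in Lemma \ref{reduce}. Cover an intermediate level curve of $A'$ by finitely many small discs. Then $N(A')$ is at most a finite sum of variables $N(z_i,r)$. By Lemma \ref{crude}, $\PP[N(A')>n^{3/2}]\le Ce^{-cn^3}$. Lemma \ref{reduce} now bounds the upper limit by $-\frac{s_2-s_1}{2\kappa}$. Let $s_1\downarrow0$ and $s_2\uparrow m$.
\end{proof}

\subsection{The lower bound}
\begin{Theorem}\label{clelower}
We have $\liminf_{n\to\infty}n^{-2}\log\PP[N(A)\ge n]\ge-\frac m{2\kappa}$.
\end{Theorem}
\begin{proof}
\emph{Step 1: reduction to the disc.} Let $K\ni0$ and $O$ be the Jordan domains bounded by the inner and outer curves of $A$. Fix $\eps>0$. Choose Jordan domains
$$0\in K'\Subset K\Subset O\Subset O_1\Subset O_2\Subset O_3\Subset D,$$
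with $K'$ analytic and $\Mod(O_3\sem\lin{K'})\le m+\eps$.

Perform the $(O_2,O_3)$-exploration. With positive probability every chord avoids $\lin{O_1}$. Indeed, by Lemma \ref{weights} and Proposition \ref{msle} (i), with positive probability the pattern is $\{\{1,2\},\{3,4\},\dots\}$ and each chord stays conformally close to its boundary arc.

Hence with positive probability the $(O_1,O_3)$-exploration has no marked points. It then leaves a nested CLE$_\kappa$ in a domain between $O_1$ and $O_3$. It suffices to prove the bound, up to an error that vanishes with $\eps$, for each such domain: the conditional estimate then holds for all $n$ beyond a deterministic threshold on an event of positive probability.

After a conformal map fixing $0$, we may thus assume that $D=\D$ and
$$m':=\Mod(\D\sem\lin{K'})\le m+\eps .$$
Let $\sigma$ be the probability measure on $\pa K'$ with $\iint G_\D\,d\sigma d\sigma=m'$. Let $\nu$ be the exit distribution from $\D$ of a Brownian motion with initial law $\sigma$. Both measures have smooth positive densities, and
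\begin{equation}\label{bal}
\int\xi^p\,d\nu=\int w^p\,d\sigma,\qquad p\ge1 .
\end{equation}

\emph{Step 2: producing marked points.} Fix a small $\eps_0>0$. For a nested CLE$_\kappa$ in $\HH$ and $\rho<1$, consider the exploration with
$$U=\HH\cap\{|z|>1\},\qquad V=\HH\cap\{|z|>\rho\}.$$
Call its outcome \emph{regular} if it has between $2$ and $M$ marked points, at distance at least $1/M$ from each other and from $\pm1$. Almost surely some loop meets both sides of the unit semicircle, and no loop meets $\pm1$. So we can choose $\rho$ close to $1$, and then $M$ large, such that the outcome is regular with probability at least $1-\eps_0$.

Fix an integer $\Lambda\ge M/\eps_0$, and let $n$ be a large multiple of $\Lambda$. Place $n$ sites on $\pa\D$ that divide it into arcs of equal $\nu$-mass. At each site place a M\"obius image of the above pair of half-discs, of size $c/n$, with the point $\infty$ sent to the antipode. For $c$ small, these images are at distance at least $c/n$ from each other. By conformal invariance, each site is regular with probability at least $1-\eps_0$.

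Group the sites into blocks of $\Lambda$ consecutive sites. By Markov's inequality, with probability at least $\frac12$ at most $2\eps_0n$ sites are irregular. In that case all but a fraction $4\eps_0$ of the blocks have at least $\Lambda/2$ regular sites. In each of those blocks we can select regular sites that carry a total number of marked points in $(\Lambda-M,\Lambda]$.

There are $2^n$ sets of sites. So there is a deterministic set $J$ such that the following event $\mathcal G$ has probability at least $2^{-n-1}$: all sites of $J$ are regular, those in any one block carry at most $\Lambda$ marked points, and the total number $k$ of marked points at the sites of $J$ satisfies
$$(1-5\eps_0)n\le k\le n .$$

Perform the exploration in which $U$ and $V$ are the complements in $\D$ of the outer and inner half-discs at the sites of $J$. It is the union of the local explorations, and it determines $\mathcal G$. From now on we work on $\mathcal G$, and constants may depend on $\eps_0$ unless stated otherwise.

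Every gap is at least $c/n$. To see this, let $y$ be a marked point. It lies on $\pa U$, at distance at least $c/n$ from the other marked points and from the corners of $U$. It is also the endpoint of an explored arc outside $U$ of diameter at least $c/n$. A Brownian motion from $0$ comes within a small multiple of $1/n$ of $y$, inside $U$, with probability at least $c/n$. With conditional probability at least $c$, it then leaves $U$ on the counterclockwise side of $y$ and turns around $y$ outside $U$. In doing so it first hits $\pa\Omega$ between $y$ and the next marked point.

It follows from Lemma \ref{Zbound} that $Z_0\le e^{Cn\log n}$.

\emph{Step 3: the energy.} Place $k$ sinks on $\pa K'$ that divide it into arcs of equal $\sigma$-mass. Since $G_\Omega\le G_\D$,
\begin{equation}\label{gr}
\sum_{a\ne a'}G_\Omega(z_a,z_{a'})\le(m'+o(1))k^2 .
\end{equation}

Consider any sequence of outcomes in $\mathcal G$ with $n\to\infty$. The domain $\Omega$ contains $\{|w|<1-C/n\}$, so $\varphi$ tends to the identity locally uniformly. Each marked point is joined to that disc by a path in $U$ of length $O(1/n)$. By Beurling's estimate, $\varphi$ therefore moves the marked points by $o(1)$.

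Along a subsequence, $\frac1k\sum_j\delta_{\xi_j}$ converges to a probability measure $\nu'$. The bound on each block gives $\nu'\le(1-5\eps_0)^{-1}\nu$. So the squared $L^2$ distance between the densities of $\nu'$ and $\nu$ is at most $C_1\eps_0$, where $C_1$ does not depend on $\eps_0$.

All gaps are at least $c/n$, so the pairs with $|\xi_j-\xi_l|<\delta$ contribute $O(n^2\delta\log\frac1\delta)$ to $\log\Xi$. We may thus pass to the limit. By (\ref{pos}), (\ref{bal}) and Parseval's identity,
$$\frac{\log\Xi}{k^2}\longrightarrow-\frac12\sum_{p\ge1}\frac1p\Big|\int\xi^p\,d(\nu'-\nu)\Big|^2\ge-C_2\eps_0,$$
where $C_2$ does not depend on $\eps_0$. With (\ref{gr}) and Lemma \ref{energy}, this shows that, uniformly on $\mathcal G$,
$$\log\frac{\Phi_0}{Z_0}\ge-\Big(\frac{m+\eps}{2\kappa}+\frac{2C_2\eps_0}\kappa+o(1)\Big)n^2 .$$

Apply Theorem \ref{lower} with $L=\pa K'$, together with Lemma \ref{weights}. If the $k$ strands reach $\lin K$ without collision, their revealed parts occupy disjoint parameter intervals. For large $n$ they start outside $\lin O$, so each contains a crossing of $A$. Since $\PP[\mathcal G]\ge2^{-n-1}$, we get
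$$\PP[N(A)\ge(1-5\eps_0)n]\ge\exp\Big(-\Big(\frac{m+\eps}{2\kappa}+\frac{2C_2\eps_0}\kappa+o(1)\Big)n^2\Big).$$
By monotonicity, the restriction to multiples of $\Lambda$ is harmless. Let $\eps_0\downarrow0$, and then $\eps\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The limit follows from Theorems \ref{cleupper} and \ref{clelower}. The statement about $\EE[e^{\lambda N(A)}]$ follows by summing over $n$, because $\sup_x(\lambda x-\frac m{2\kappa}x^2)=\frac{\kappa\lambda^2}{2m}$.
\end{proof}

\begin{Remark}\label{last}
The upper bound passes to non-nested CLE$_\kappa$, whose loops form a subfamily of the nested one. Lemma \ref{crude} also gives a bound $Ce^{-cn^2}$ for $n$ crossings of any quadrilateral whose closure lies in $D$, by covering it with small discs. We do not determine the sharp constant for quadrilaterals.

We expect Theorem \ref{main} to hold for $\kappa\in(6,8)$ as well, but our proof does not give this. It uses $b\ge0$ in Lemma \ref{super} and, more essentially, in (\ref{poisson}), which lets us discard the chords that do not cross.
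\end{Remark}

\end{document}
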